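# Extreme value estimation under arbitrary censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference on the tail of a right-censored variable usually assumes that the censoring distribution also has a regular tail, and that a positive proportion of the largest observations is uncensored. We show that neither assumption is needed. A real-valued extreme value index can be estimated consistently if and only if the censoring variable reaches the endpoint of the event distribution, and one explicit estimator works in all such cases. For every censoring distribution, matching finite-sample bounds give the minimax rate for the index and, when the index exceeds $-1/2$, for extreme quantiles. We also find the exact order of the cost of not knowing the second-order parameter. An estimator based on record values is asymptotically normal, with a limit that does not depend on the censoring. Finally, the censored generalized Pareto likelihood is shown to give an asymptotically normal and efficient estimator for every index above $-1/2$, again under arbitrary censoring.

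## 1. Introduction

In survival studies and in insurance, the largest values are the ones most likely to be censored. Censoring is caused by follow-up schedules, dropout and contract limits, which have no reason to resemble the tail under study. Three questions therefore arise for a general censoring distribution: when can the tail be recovered, how accurately, and by which procedure?

The known answers concern a special regime. Let $F$ be the event distribution, $\gamma$ its extreme value index, and $G$ the censoring distribution. Einmahl, Fils-Villetard and Guillou [14] require $F$ and $G$ to lie in the same type of max-domain of attraction, and the proportion of uncensored extremes to have a limit $p>0$. Bladt and Rodionov [6] developed a general theory of Kaplan–Meier integrals of the top order statistics. Their estimator of $\gamma\in\mathbb R$ needs $p>1/2$. They pose the removal of this restriction as an open problem, and point to likelihood methods and extreme quantiles as further goals. Asymptotic normality of the censored peaks-over-threshold likelihood estimator was left open by Beirlant, Guillou and Toulemonde [3]. Even a Pareto variable censored by an exponential one falls outside both [14] and [6].

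This paper answers the three questions without any regularity assumption on $G$. The top $k$ observations cannot suffice for this, since they may all be censored. We use instead the data just *below* the $k$th largest observation, where at least $k$ subjects are at risk whatever the censoring. Distances are measured by the cumulative hazard of $F$. On this scale the expected risk set decreases at least exponentially, and this fact replaces regular variation of $G$.

Our main results are Theorems 4.1 and 5.1, which give the optimal rate and the efficient limit law for every $G$. In order of appearance, the contributions are these.

1. Consistent estimation of $\gamma$ is possible exactly when the endpoint of $G$ is not below that of $F$ (Theorem 3.2). No estimator based on a prescribed intermediate number of top observations achieves this (Proposition 3.3).
2. For all $\gamma\in\mathbb R$ we construct asymptotically normal estimators of the index and of extreme quantiles, with limit laws free of $G$ (Theorem 3.5).
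3. The minimax rate is determined for each $G$ and is attained without knowing $G$ (Theorem 4.1). The same is done when the second-order parameter is unknown (Theorem 4.3).
4. The censored likelihood estimator is asymptotically normal and efficient, and the usual standard errors are valid (Theorems 5.1 and 5.2). In the classical regime its asymptotic variance is $(1+p\gamma)^2/p^3$, for every $p>0$ with $p\gamma>-1/2$ (Corollary 5.4).

Earlier work on the regime $p>0$ includes [2, 14, 27]. For heavy tails, weighted estimators that go beyond $p>1/2$ are given in [4, 21], and [5] treats multivariate extremes with regular censoring tails. The case $p=0$ occurs in [28], where both $F$ and $G$ belong to a specified semiparametric family. An exponential tail is fitted to censored data in [18]. Our first estimator is of Pickands type [22]. Its closest relative is in Escobar-Bach and Van Keilegom [15], who use Kaplan–Meier values below the largest observation to estimate a cure rate.

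Several tools are borrowed. The accuracy $k^{-1/2}$ of hazard estimators up to the $k$th largest observation goes back to [24, 10]. The record construction is a censored form of Ignatov's theorem, see [29]. Without censoring, minimax rates are due to [19, 12], adaptive rates for $\gamma>0$ to [9, 7], and likelihood theory to [23, 13]. Our use of Fano's inequality follows the idea of [9].

*Organisation of the paper.* Section 2 fixes notation. Section 3 treats consistency and asymptotic normality, Section 4 optimal rates, and Section 5 the likelihood. The proofs follow the references, as Supplementary Material.

## 2. Preliminaries and setting

Here we introduce the hazard scale and a measure of the distance from $F$ to a generalized Pareto tail. The letters $c$ and $C$ denote positive constants, which may change from line to line and never depend on $n$ or $G$.

### 2.1. Random censoring

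We observe $Z_i=\min(X_i,Y_i)$ and $\delta_i=I(X_i\le Y_i)$ for $i\le n$. The sequences $\{X_i\}$ and $\{Y_i\}$ are independent and i.i.d., with distributions $F$ and $G$ and right endpoints $\tau_F$ and $\tau_G$. Throughout, $F$ is continuous. The distribution $G$ on $(-\infty,\infty]$ is arbitrary. It may have atoms, and it may depend on $n$ unless it is called fixed.

Let
$$\Lambda=-\log(1-F),\qquad V(s)=\inf\{x:\Lambda(x)\ge s\},\qquad \widehat\Lambda(x)=\sum_{i:Z_i\le x}\frac{\delta_i}{\#\{j:Z_j\ge Z_i\}}.$$
Thus $V(s)$ is the quantile exceeded with probability $e^{-s}$, and $\widehat\Lambda$ is the Nelson–Aalen estimator. Put $S_i=\Lambda(Z_i)$. The expected risk set
$$y_n(s)=n\,\mathbb P(S_1\ge s)=ne^{-s}\,\mathbb P(\Lambda(Y_1)\ge s)$$
is left-continuous and satisfies
$$y_n(s+t)\le e^{-t}y_n(s),\qquad s,t\ge0. \tag{2.1}$$
With $Z_{1,n}\le\dots\le Z_{n,n}$ the order statistics, define
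$$\zeta_k=\Lambda(Z_{n-k+1,n}),\qquad \hat s_k=\widehat\Lambda(Z_{n-k+1,n}),\qquad s_k=\sup\{s\ge0:y_n(s)\ge k\}.$$
A sequence $k=k_n$ is intermediate if $k\to\infty$ and $k/n\to0$.

### 2.2. Extreme value theory

Write $\gamma^\pm=\max(\pm\gamma,0)$ and
$$v_\gamma(d)=\int_0^de^{\gamma z}\,dz,\qquad q_\gamma(d)=\int_0^dze^{\gamma z}\,dz=\partial_\gamma v_\gamma(d).$$
The generalized Pareto distributions are those with $V(s)=u+\sigma v_\gamma(s)$. For general $F$, set $a(t)=\{V(t+1)-V(t)\}/v_\gamma(1)$ and
$$\Delta(s)=\sup_{t\ge s}\ \sup_{0\le d\le3}\Big|\frac{V(t+d)-V(t)}{a(t)}-v_\gamma(d)\Big|,\qquad s>0,$$
with $\Delta(s)=\infty$ for $s\le0$.

By [11, Theorem 1.1.6] and the monotonicity of $V$, the distribution $F$ lies in the max-domain of attraction $\mathcal D_\gamma$ if and only if $\Delta(s)\to0$. We always assume $F\in\mathcal D_\gamma$. Under the usual second-order condition, with auxiliary function $A_F$ and parameter $\rho<0$, one has $\Delta(s)=O(|A_F(e^s)|)$; see [11, Section 2.3].

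## 3. Estimation from below the threshold

This section constructs estimators that are valid for all $\gamma$ and all $G$. Given three points $x_0>x_1>x_2$, estimate the index, the scale and the quantile function by
$$g=\log\frac{x_0-x_1}{x_1-x_2},\qquad \hat a=\frac{x_0-x_1}{v_g(1)},\qquad s\mapsto x_1+\hat a\,v_g\big(s-\widehat\Lambda(x_1)\big). \tag{3.1}$$
Any estimator is set to zero when its definition does not apply.

**Definition 1.** The *backward estimators* $\hat\gamma_k$ and $\widehat V_k$ are given by (3.1) with
$$x_j=\inf\{x:\widehat\Lambda(x)\ge\hat s_k-j\},\qquad j=0,1,2.$$

**Theorem 3.1 (Key inequality).** *Let $\Omega_k(z)$ be the event that $|\widehat\Lambda(x)-\Lambda(x)|\le z$ for all $x\le Z_{n-k+1,n}$. For all $G$, $k\le n$ and $0<z\le2$,*
$$\mathbb P(\Omega_k(z))\ge1-2e^{-kz^2/8}. \tag{3.2}$$
*Let $|\gamma|\le\Gamma$ and $1/k\le z\le1/8$, and put $\epsilon=z+\Delta(\zeta_k-3)$. There are $c,C$ depending only on $\Gamma$ such that, on $\Omega_k(z)\cap\{\Delta(\zeta_k-3)\le c\}$,*
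$$|\hat\gamma_k-\gamma|\le3(4+|\gamma|)z+C\Delta(\zeta_k-3), \tag{3.3}$$
$$|\widehat V_k(\zeta_k+d)-V(\zeta_k+d)|\le C\epsilon\,a(\zeta_k)\,q_{\gamma+C\epsilon}(1+d),\qquad d\ge0. \tag{3.4}$$

**Theorem 3.2 (Consistency).** *Let $G$ be fixed.*

*(i) If $\tau_G\ge\tau_F$, then $\hat\gamma_k\to\gamma$ in probability for every intermediate $k$. The convergence is almost sure if also $k/\log n\to\infty$.*

*(ii) If $\tau_G<\tau_F$, then every $\mathcal D_{\gamma'}$, $\gamma'\in\mathbb R$, contains a continuous distribution that gives the data the same law as $F$ does.*

The index estimators of [14, 27, 6] are functions of the top order statistics and their censoring indicators. Part (i) is out of reach for all such estimators.

**Proposition 3.3.** *Let $k$ be an intermediate sequence, and let $1-F_j(x)=x^{-1-j}$, $x\ge1$, for $j=0,1$. There are fixed continuous $G_0,G_1$ with infinite endpoints such that no estimator based on the $k$ largest observations and their indicators is consistent under both $(F_0,G_0)$ and $(F_1,G_1)$.*

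To obtain a limit law free of $G$, we keep the risk set constant. Call $Z_i$ *retained* if $\delta_i=1$, $Z_i\le Z_{n-k+1,n}$, and fewer than $k$ of $Z_1,\dots,Z_{i-1}$ are at least $Z_i$. This amounts to monitoring $k$ subjects at a time, and replacing each one that leaves by the next subject still at risk.

**Proposition 3.4 (Poisson embedding).** *On an enlarged probability space there is a Poisson process $\Pi$ of rate $k$ such that the retained values are exactly the numbers $V(t)$, with $t$ a point of $\Pi$ in $(0,\zeta_k]$.*

**Definition 2.** The *record estimators* $\check\gamma_k,\check a_k,\check V_k$ are given by (3.1), with $x_j$ the $(jk+1)$th largest retained value.

For independent standard normal $W_1,W_2$, let
$$\Xi=\frac{W_1}{v_{-\gamma}(1)}-\frac{W_2}{v_\gamma(1)},\qquad \Xi'=\frac{W_1}{v_{-\gamma}(1)}-\frac{q_\gamma(1)}{v_\gamma(1)}\,\Xi .$$

**Theorem 3.5 (Asymptotic normality).** *Let $\gamma\in\mathbb R$, $k\to\infty$ and $\sqrt k\,\Delta(s_k-3)\to0$. Then, for arbitrary $G$,*
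$$\sqrt k(\check\gamma_k-\gamma)\xrightarrow{d}\Xi\sim N\Big(0,\frac{1+e^{2\gamma}}{v_\gamma(1)^2}\Big).$$
*If $\omega_n-s_k\to\infty$, and either $\gamma<0$ or $\omega_n-s_k=o(\sqrt k)$, then*
$$\sqrt k\,\frac{\check V_k(\omega_n)-V(\omega_n)}{\check a_k\,q_{\check\gamma_k}(\omega_n-\widehat\Lambda(x_1))}\xrightarrow{d}\Xi+\gamma^-\Xi'.$$

The hypothesis is the usual condition for negligible bias. For fixed $G$ with $\tau_G\ge\tau_F$, it holds whenever $k$ grows slowly enough.

## 4. Finite-sample behavior and optimal rates

We now show that the backward estimators have the best possible order of accuracy for each censoring distribution. Fix $\Gamma>0$.

### 4.1. Minimax rates

**Condition 1.** The function $A:[0,\infty)\to(0,\infty)$ is continuous, nonincreasing and tends to zero, and $\sup_sA(s)/A(s+1)<\infty$.

Let $\mathcal F(A)$ be the set of $F$ with $|\gamma|\le\Gamma$ and $\Delta(s)\le A(s)$ for $s\ge1$. The standard second-order class corresponds to $A(s)=Be^{\rho s}$. With $\sup\emptyset=0$, define
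$$\bar s=\sup\{s\ge0:y_n(s)A(s)^2\ge1\},\qquad \varepsilon_n=\varepsilon_n(F,G)=A(\bar s).$$
Let $\hat k$ be the largest $k\le n$ with $kA(\hat s_k)^2\le1$. This choice does not use $G$.

**Theorem 4.1 (Minimax rate).** *Assume Condition 1.*

*(i) There are $c,C,d_0$, depending only on $\Gamma$ and $A$, with the following property. For all $n$, all $G$, all $F\in\mathcal F(A)$ and $1\le\lambda\le c/\varepsilon_n$, with probability at least $1-6e^{-\lambda^2/8}$,*
$$|\hat\gamma_{\hat k}-\gamma|\le C\lambda\varepsilon_n$$
*and, for all $d\ge d_0$,*
$$|\widehat V_{\hat k}(\bar s+d)-V(\bar s+d)|\le C\lambda\varepsilon_n\,a(\bar s)\,q_{\gamma+C\lambda\varepsilon_n}(d).$$

*(ii) Let $F_0$ be any generalized Pareto distribution with index $\gamma_0\in(-\Gamma,\Gamma)$. There is $c_0=c_0(\gamma_0,\Gamma,A)>0$ with the following property. For all $n$ and $G$ with $\varepsilon_n(F_0,G)\le c_0$, there is $F_1\in\mathcal F(A)$, with index $\gamma_1$ and the same $\bar s$ and $\varepsilon_n$, such that every estimator $\tilde\gamma$ satisfies*
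$$\max_{j=0,1}\mathbb P_{F_j,G}\big(|\tilde\gamma-\gamma_j|\ge c_0\varepsilon_n\big)\ge\tfrac13 .$$
*If $\gamma_0>-1/2$, then $F_0$ and $F_1$ also share $a(\bar s)$, and for each $d>0$ every estimator $\tilde x$ satisfies*
$$\max_{j=0,1}\mathbb P_{F_j,G}\big(|\tilde x-V_j(\bar s+d)|\ge c_0\varepsilon_n\,a(\bar s)\,q_{\gamma_0-\varepsilon_n}(d)\big)\ge\tfrac13 .$$

The estimators in (ii) may use $G$, so knowing $G$ does not improve the rate. The two quantile bounds have the same order when $\varepsilon_nd$ is bounded. For $-1/2<\gamma_0<0$ they match for all $d\ge d_0$, including the endpoint $d=\infty$. We do not claim that the quantile bound is optimal for $\gamma\le-1/2$.

**Example 1.** For $A(s)=Be^{\rho s}$ with $\rho<0$, solving for $\bar s$ gives the following orders.

| $1-F(x)$ | Censoring | Order of $\varepsilon_n$ |
|---|---|---|
| any | $1-G=(1-F)^{(1-p)/p}$ | $n^{p\rho/(1-2p\rho)}$ |
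| $e^{-x}$ | $1-G(x)=e^{-x^2}$ | $e^{\rho\sqrt{\log n}}$ |
| $x^{-1/\gamma}$ | $1-G(x)=e^{-x}$ | $(\log n)^{\rho/\gamma}$ |
| any | at the fixed point $V(c_n)$ | $\max(e^{\rho c_n},n^{\rho/(1-2\rho)})$ |

### 4.2. Adaptation

We remove the need to know $A$ by Lepski's method [20], in the form given in [17]. Fix $\alpha\in(0,1)$. For $k=2^j$ with $j\ge1$, put $z_k=\{8\log(4j^2/\alpha)/k\}^{1/2}$. Let $\mathcal K$ consist of those $k=2^j\le n$ with $z_k\le1/8$. For $k\in\mathcal K$, the set
$$\mathcal C_k=\{g:|\hat\gamma_k-g|\le4z_k(4+|g|)\}$$
is a compact interval. Let $\hat\gamma^{\rm ad}$ be the midpoint of $\bigcap_{k'\in\mathcal K,\,k'\le k}\mathcal C_{k'}$, for the largest $k\in\mathcal K$ such that this intersection is nonempty.

**Theorem 4.2 (Oracle inequality).** *There are $c,C$ depending only on $\Gamma$ such that, for all $n$, all $G$ and all $F$ with $|\gamma|\le\Gamma$, with probability at least $1-\alpha$,*
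$$|\hat\gamma^{\rm ad}-\gamma|\le C\inf\big\{z_k+\Delta(\zeta_k-3):\ k\in\mathcal K,\ \Delta(\zeta_k-3)\le c\big\}.$$

Fix $B\ge1$ and $\rho_1<\rho_2<0$. Write $\mathcal F_\rho$ for the class with $A(s)=Be^{\rho s}$, and put
$$s^*=\sup\{s\ge0:y_n(s)e^{2\rho s}\ge\log(e+s)\},\qquad \varepsilon_n^*=\varepsilon_n^*(\rho,F,G)=e^{\rho s^*}.$$

**Theorem 4.3 (Adaptive rate).** *(i) There are $c,C$, depending only on $\alpha,\Gamma,B,\rho_1,\rho_2$, such that for all $n$, $G$, $\rho\in[\rho_1,\rho_2]$ and $F\in\mathcal F_\rho$ with $\varepsilon_n^*\le c$,*
$$\mathbb P\big(|\hat\gamma^{\rm ad}-\gamma|>C\varepsilon_n^*\big)\le2\alpha .$$

*(ii) Let $F_0$ be as in Theorem 4.1. There is $c_0>0$ such that, for all $n$ and $G$ with $\varepsilon_n^*(\rho_1,F_0,G)\le c_0$ and every estimator $\tilde\gamma$, some $\rho\in[\rho_1,\rho_2]$ and $F\in\mathcal F_\rho$ satisfy $\varepsilon_n^*(\rho,F,G)=\varepsilon_n^*(\rho,F_0,G)$ and*
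$$\mathbb P_{F,G}\big(|\tilde\gamma-\gamma|>c_0\,\varepsilon_n^*(\rho,F,G)\big)\ge\tfrac12 .$$

In the first row of Example 1, adaptation replaces $n$ by $n/\log\log n$. In the second and third rows it does not change the order at all.

## 5. Maximum likelihood estimation

This section proves that the standard peaks-over-threshold analysis is valid and efficient under arbitrary censoring. As in [23], the threshold $u_n=V(t_n)$ is deterministic. Let $K_n$ be the number of $Z_i$ above $u_n$, and $k_n=\mathbb EK_n$. The censored generalized Pareto log-likelihood is
$$\ell_n(\sigma,g)=-\sum_{i:Z_i>u_n}\Big\{\delta_i\log\big(\sigma+g(Z_i-u_n)\big)+\int_0^{Z_i-u_n}\frac{dx}{\sigma+gx}\Big\},$$
defined where $\sigma>0$ and $\sigma+g(Z_{n,n}-u_n)>0$. It can be unbounded, so one works with its stationary points, as in [13]. Section 3 supplies a rule for choosing among them.

**Definition 3.** The *censored likelihood estimator* $(\hat\sigma,\hat g)$ is the stationary point of $\ell_n$ whose second coordinate is closest to $\hat\gamma_{K_n}$. The associated quantile estimator is
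$$\widehat V^{\rm ML}(s)=u_n+\hat\sigma\,v_{\hat g}\big(s-\widehat\Lambda(u_n)\big).$$

The information matrix, and the information for the index, are
$$\mathcal J_n=\int_0^\infty w(t)w(t)^\top y_n(t_n+t)\,dt,\qquad w(t)=\binom{e^{-\gamma t}}{v_{-\gamma}(t)},\qquad \mathcal I_n=\frac1{(\mathcal J_n^{-1})_{22}}.$$

**Condition 2.** There are $\mu>2\gamma^-$ and $M<\infty$ such that $y_n(t_n+t)\le Me^{-\mu t}y_n(t_n+1)$ for all $t\ge1$ and all large $n$.

By (2.1), Condition 2 holds for **every** $G$ when $\gamma>-1/2$. The next condition makes the bias negligible.

**Condition 3.** One of the following holds.

(a) On $[V(t_n-3),\tau_F)$, where $t_n>3$, the distribution $F$ has a positive continuous density. With $r=(1-F)/F'$, the function $r(x)-\gamma x$ is Lipschitz there with constant $\eta_n$, and $\eta_n\sqrt{\mathcal I_n}\to0$. In this case put $a_n=r(u_n)$.

(b) $\Delta(t_n-3)\,k_n/\sqrt{\mathcal I_n}\to0$. In this case put $a_n=a(t_n)$.

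Alternative (a) quantifies the von Mises condition $r'(x)\to\gamma$. Alternative (b) needs no density.

**Theorem 5.1 (Asymptotic normality).** *Assume Conditions 2 and 3, and $\mathcal I_n\to\infty$. Then $(\hat\sigma,\hat g)$ is well defined with probability tending to one, and*
$$\mathcal J_n^{1/2}\binom{\hat\sigma/a_n-1}{\hat g-\gamma}\xrightarrow{d}N(0,\mathrm{Id}),\qquad \sqrt{\mathcal I_n}\,(\hat g-\gamma)\xrightarrow{d}N(0,1).$$
*Let $\mathrm{se}$ denote the delta-method standard error computed from the observed information $-\nabla^2\ell_n(\hat\sigma,\hat g)$, with $\widehat\Lambda(u_n)$ treated as a constant. Then $(\hat g-\gamma)/\mathrm{se}(\hat g)\xrightarrow{d}N(0,1)$. If $\omega_n-t_n\to\infty$, and either $\gamma<0$ or $\omega_n-t_n=o(\sqrt{\mathcal I_n})$, then also*
$$\frac{\widehat V^{\rm ML}(\omega_n)-V(\omega_n)}{\mathrm{se}\big(\widehat V^{\rm ML}(\omega_n)\big)}\xrightarrow{d}N(0,1).$$

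The proportion of uncensored exceedances need not converge, and $\mathcal I_n$ may be of much smaller order than their number. The variance $1/\mathcal I_n$ cannot be improved, even if $G$ is known and the tail is exactly generalized Pareto.

**Theorem 5.2 (Efficiency).** *In Theorem 5.1, suppose that the excess distribution of $F$ over $u_n$ is generalized Pareto. Let $\mathbb E_{\sigma,g}$ refer to the model in which its parameters $(a_n,\gamma)$ are replaced by $(\sigma,g)$, and let*
$$\Theta_{n,m}=\big\{(\sigma,g):|\mathcal J_n^{1/2}(\sigma/a_n-1,\,g-\gamma)^\top|\le m\big\}.$$
*For all estimators $\tilde\gamma_n$, which may use $G$, and every bounded, continuous, nondecreasing loss $l\ge0$,*
$$\lim_{m\to\infty}\liminf_{n\to\infty}\sup_{\Theta_{n,m}}\mathbb E_{\sigma,g}\,l\big(\sqrt{\mathcal I_n}\,|\tilde\gamma_n-g|\big)\ge\mathbb E\,l(|W_1|).$$
*Equality holds for $\hat g$.*

**Remark 5.3.** Suitable thresholds exist whenever $\gamma>-1/2$, the von Mises condition holds, and $G$ is fixed with $\tau_G\ge\tau_F$. Indeed, the proof shows that $\mathcal I_n\asymp nQ_1(t_n)$, where $Q_1(t)=\int_0^\infty v_{-\gamma}(z)^2y_1(t+z)\,dz$ is continuous, positive and tends to zero. Let $\bar\eta(t)\downarrow0$ be a continuous positive bound for the Lipschitz constant in (a). The choice $nQ_1(t_n)\bar\eta(t_n)=1$ gives $\mathcal I_n\to\infty$ and $\eta_n\sqrt{\mathcal I_n}\to0$.

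We finish with the regime of [6]. Let $U_H$ be the tail quantile function of $Z_1$.

**Corollary 5.4.** *Let $G$ be fixed and continuous, and let $1-F\circ U_H$ be regularly varying with index $-p$, where $p>0$ and $p\gamma>-1/2$. If $k_n$ is intermediate and $\sqrt{k_n}\,\Delta(t_n-3)\to0$, then*
$$\sqrt{k_n}\,(\hat g-\gamma)\xrightarrow{d}N\Big(0,\frac{(1+p\gamma)^2}{p^3}\Big).$$

At $\gamma=0$, the moment estimator of [6] has variance $p\{p^2+(1-p)^2\}/(2p-1)^3$. For $p=0.6$ this is $39$, against $4.6$ here. Variances below the bound of Theorem 5.2 require a smaller model. The estimators of [14] use that $\mathbb P(\delta_1=1\mid Z_1=z)$ is nearly constant. For $\gamma>0$, Hill and moment estimators use the one-parameter Pareto approximation.

---

# Supplementary Material

## A. Proofs of Section 3

### Notation

Put $N_i(s)=I(S_i\le s,\delta_i=1)$, $N=\sum_iN_i$ and $R(s)=\sum_iI(S_i\ge s)$. The variables $\Lambda(X_i)$ are standard exponential, $X_i=V(\Lambda(X_i))$ almost surely, and $V(s)\le x$ is equivalent to $s\le\Lambda(x)$. Hence $\{(S_i,\delta_i)\}$ is a censored standard exponential sample.

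Use the filtration generated by the $N_i$, with the $Y_i$ known from the start. Then $N_i$ has intensity $I(S_i\ge s)$, and no two of the $N_i$ jump together [1].

We always have $V(S_i)\le Z_i\le V(S_i+)$. If $\delta_i=1$, then $Z_i=V(S_i)$, and $Z_j\ge Z_i$ is equivalent to $S_j\ge S_i$. Thus $\widehat\Lambda(x)=\int_0^{\Lambda(x)}dN/R$. Also, $R(s)\ge k$ if and only if $s\le\zeta_k$.

In this section $|\gamma|\le\Gamma$, and constants depend only on $\Gamma$. For $g$ in a bounded set and $d\ge1/2$, comparison of the integrands gives
$$e^{gd}+v_g(d)+q_g(d+1)\le Cq_g(d). \tag{A.1}$$
We also use the identity $v_\gamma(d+d')=v_\gamma(d)+e^{\gamma d}v_\gamma(d')$.

**Lemma A.1.** *(i) If $\Delta=\Delta(t)\le c$, then $a(t+d)/a(t)=e^{\gamma d}+O(\Delta)$ for $0\le d\le2$, and*
$$\Big|\frac{V(t+d)-V(t)}{a(t)}-v_\gamma(d)\Big|\le C\Delta\,q_{\gamma+C\Delta}(d\vee1),\qquad d\ge0 .$$

*(ii) Let $V$ be locally absolutely continuous on $[s,\infty)$. If $|\log\{V'(t+d)/V'(t)\}-\gamma d|\le\eta\le1$ for all $t\ge s$ and $0\le d\le3$, then $\Delta(s)\le C\eta$.*

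*Proof.* The first claim follows by using the definition of $\Delta$ at $d$ and at $d+1$. Iteration gives $a(t+j)/a(t)=e^{\gamma j+\theta_j}$ with $|\theta_j|\le C\Delta j$. For integers $0\le j<d$, let $d_j=\min(1,d-j)$. Then
$$V(t+d)-V(t)=\sum_ja(t+j)\{v_\gamma(d_j)+O(\Delta)\},\qquad v_\gamma(d)=\sum_je^{\gamma j}v_\gamma(d_j).$$
The error in (i) is therefore at most $C\Delta\sum_j(j+1)e^{(\gamma+C\Delta)j}$, and comparison with an integral gives the bound.

In (ii), integration gives $V(t+d)-V(t)=V'(t)v_\gamma(d)e^\theta$ with $|\theta|\le\eta$. Divide by the same identity at $d=1$. ∎

**Lemma A.2.** *In (3.1), let $x_j=V(t_j)$, with $t_0-t_1=1+w_1$, $t_1-t_2=1+w_2$, $|w_i|\le1/2$ and $\Delta=\Delta(t_2)\le c$. Then*
$$g=\log v_\gamma(1+w_1)-\log v_{-\gamma}(1+w_2)+O(\Delta),\qquad \frac{\hat a}{a(t_1)}=\frac{v_\gamma(1+w_1)}{v_g(1)}+O(\Delta).$$
*In particular, $|g-\gamma|\le(4+|\gamma|)\max_i|w_i|+C\Delta$.*

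*Proof.* Up to errors $O(\Delta)$,
$$\frac{x_0-x_1}{a(t_2)}=e^{\gamma(1+w_2)}v_\gamma(1+w_1),\qquad \frac{x_1-x_2}{a(t_2)}=e^{\gamma(1+w_2)}v_{-\gamma}(1+w_2),\qquad \frac{x_0-x_1}{a(t_1)}=v_\gamma(1+w_1).$$
This gives both expansions. For the last claim, note that $v_\gamma(1)/v_{-\gamma}(1)=e^\gamma$, and that $(\log v_\gamma)'(d)=1/v_{-\gamma}(d)\le1/d+\gamma^+$. ∎

**Lemma A.3.** *For $k\le n$ and $0<w\le1$, we have $\mathbb P(|\zeta_k-s_k|>w)\le2e^{-kw^2/3}$.*

*Proof.* The variable $R(s)$ is binomial with mean $y_n(s)$. By (2.1), $y_n(s_k+w)\le ke^{-w}$, and $y_n(s_k-w)\ge ke^w$ if $w\le s_k$. Chernoff's bounds give
$$\mathbb P(R(s_k+w)\ge k)\le e^{-k(w-1+e^{-w})}\le e^{-kw^2/3},\qquad \mathbb P(R(s_k-w)<k)\le e^{-kw^2/2}.\qquad∎$$

All results on quantiles use the following identity, in which $a=a(t)$:
$$\begin{aligned}V(t)+\hat av_g(\hat d)-V(t+d)={}&(\hat a-a)v_g(\hat d)+a\{v_g(\hat d)-v_g(d)\}\\&+a\{v_g(d)-v_\gamma(d)\}-\{V(t+d)-V(t)-av_\gamma(d)\}.\end{aligned} \tag{A.2}$$
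Its asymptotic form is a standard calculation, compare [11, Section 4.3].

**Lemma A.4.** *Let $\epsilon_n\to0$. Suppose that $g-\gamma$, $\hat a/a(t)-1$ and $\hat d-d$ are $O_P(\epsilon_n)$, and that $\Delta(t)=o_P(\epsilon_n)$. Suppose that $d\to\infty$, and that $\gamma<0$ or $\epsilon_nd\to0$, with convergence in probability. Then $v_g(\hat d)/q_g(\hat d)\xrightarrow{P}\gamma^-$ and*
$$\frac{V(t)+\hat av_g(\hat d)-V(t+d)}{\hat a\,q_g(\hat d)}=g-\gamma+\gamma^-\Big(\frac{\hat a}{a(t)}-1\Big)+o_P(\epsilon_n).$$

*Proof.* Changing $(\gamma,d)$ by $O_P(\epsilon_n)$ multiplies $v_\gamma(d)$ and $q_\gamma(d)$ by $1+o_P(1)$. Moreover, $v_\gamma(d)/q_\gamma(d)\to\gamma^-$ and $e^{gd}/q_\gamma(d)\to0$. Divide (A.2) by $aq_\gamma(d)$. The first and third terms give the stated linear expression. The second is $o_P(\epsilon_n)$ by the mean value theorem, and the fourth is $o_P(\epsilon_n)$ by Lemma A.1. ∎

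*Proof of Theorem 3.1.* For $|\theta|\le k/2$, the process
$$\mathcal E(s)=e^{-\theta(s\wedge\zeta_k)}\prod_{i:\,\delta_i=1,\ S_i\le s\wedge\zeta_k}\Big(1+\frac\theta{R(S_i)}\Big)$$
is the stochastic exponential of the martingale $\theta\int_0^{s\wedge\zeta_k}(dN-R\,dt)/R$. It is therefore a positive supermartingale starting at one.

The values $R(S_i)$ in the product are distinct integers, each at least $k$. Hence $\sum_iR(S_i)^{-2}\le2/k$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
$$\log\mathcal E(s)\ge\theta\Big(\int_0^s\frac{dN}R-s\Big)-\frac{2\theta^2}k,\qquad s\le\zeta_k.$$
The maximal inequality for supermartingales, with $\theta=\pm kz/4$, gives (3.2).

Now work on the stated event, so that $\zeta_k>3$ and $\hat s_k>2$. The $x_j$ are uncensored observations not exceeding $Z_{n-k+1,n}$, and $0\le\widehat\Lambda(x_j)-(\hat s_k-j)<1/k$. Hence $x_j=V(t_j)$, where $|t_j-\widehat\Lambda(x_j)|\le z$. Lemma A.2 applies with $|w_i|\le3z$ and $t_2>\zeta_k-3$. It gives (3.3), and also $\hat a/a(t_1)=1+O(\epsilon)$.

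For (3.4), use (A.2) at $t=t_1$, with true distance $\zeta_k+d-t_1$ and estimated distance $\zeta_k+d-\widehat\Lambda(x_1)$. These lie in $[d+1/2,d+3/2]$ and differ by at most $z$. By the mean value theorem, (A.1) and Lemma A.1, each of the four terms is at most $C\epsilon\,a(t_1)q_{\gamma+C\epsilon}(1+d)$. Finally, $a(t_1)\le Ca(\zeta_k)$ by Lemma A.1. ∎

*Proof of Theorem 3.2.* If $\tau_G\ge\tau_F$, then $V(s)<\tau_G$ and $y_n(s)=ny_1(s)>0$ for all $s$. Thus $k/n\to0$ implies $s_k\to\infty$. Fix $0<z\le1/8$. By Theorem 3.1 and Lemma A.3, for large $n$,
$$\mathbb P(|\hat\gamma_k-\gamma|>Cz)\le2e^{-kz^2/8}+2e^{-k/3}.$$
This and the Borel–Cantelli lemma prove (i).

In (ii), the law of the data depends only on the restriction of $F$ to $(-\infty,\tau_G]$. Replace the excess distribution above $\tau_G$ by a generalized Pareto distribution with index $\gamma'$. ∎

*Proof of Proposition 3.3.* Choose $2\le n_1<n_2<\cdots$ so that the intervals $B_l=[\tfrac12\log(n_l/k_{n_l}),\,2\log n_l]$ are separated by gaps of length at least one. Let $\Psi$ be continuous and piecewise linear with $\Psi(0)=0$. Give it slope $2n_l^2\log n_l$ while its value lies in $B_l$, and slope $3$ otherwise. The gaps ensure that $\Psi$ is finite on $[0,\infty)$. Define
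$$1-G_j(e^t)=\exp\{-\Psi(t)+(1+j)t\},\qquad t\ge0.$$

Under both models the variables $\Psi(\log Z_i)$ are standard exponential. For $n=n_l$, the top $k$ of them lie in $B_l$ with probability tending to one. The interval $\Psi^{-1}(B_l)$ has length at most $n^{-2}$, so it contains some $\log X_i$ with probability at most $2/n$.

Thus the top $k$ observations have the same law in both models, and they are all censored with probability tending to one. Along $n_l$, the total variation distance between the two laws of the estimator tends to zero. The two indices are $1$ and $1/2$. ∎

*Proof of Proposition 3.4.* Let $J_i(s)$ indicate that $S_i\ge s$ and that fewer than $k$ indices $j<i$ have $S_j\ge s$. These processes are left-continuous and adapted, and $\sum_iJ_i=\min(k,R)$. Add an independent Poisson process $\Pi'$ of rate $k$ to the filtration, and set
$$\Pi(s)=\sum_i\int_0^sI(R\ge k)J_i\,dN_i+\int_0^sI(R<k)\,d\Pi'.$$
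This is a simple counting process with constant intensity $k$. By Watanabe's theorem [8, Chapter II], such a process is Poisson. Its points in $(0,\zeta_k]$ are the $S_i$ of the retained observations. ∎

*Proof of Theorem 3.5.* The process
$$B_n(t)=k^{-1/2}\{\Pi(s_k+t)-\Pi(s_k-3)-k(t+3)\},\qquad -3\le t\le1,$$
converges weakly to a Brownian motion. By Lemma A.3, $\zeta_k-s_k\xrightarrow{P}0$. Since $\sup|B_n|=O_P(1)$, the points $x_j=V(t_j)$ exist with probability tending to one, and $t_j-s_k\xrightarrow{P}-j$.

We have $\Pi(t_{j-1})-\Pi(t_j)=k$. In the notation of Lemma A.2, this means
$$\sqrt k\,w_j=B_n(t_j-s_k)-B_n(t_{j-1}-s_k),\qquad j=1,2.$$
Asymptotic equicontinuity of $B_n$ gives $\sqrt k(w_1,w_2)\xrightarrow{d}(W_1,W_2)$. Also, $\Delta(t_2)=o_P(k^{-1/2})$. Lemma A.2 and the delta method yield
$$\sqrt k\big(\check\gamma_k-\gamma,\ \check a_k/a(t_1)-1\big)\xrightarrow{d}(\Xi,\Xi').$$
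By (3.2), $\widehat\Lambda(x_1)-t_1=O_P(k^{-1/2})$. Now apply Lemma A.4 at $t=t_1$. ∎

## B. Proofs of Section 4

Both lower bounds use the same perturbation. We write $\mathrm{KL}$ for the Kullback–Leibler divergence between laws of the whole censored sample.

**Lemma B.1.** *Let $F_0$ be generalized Pareto with index $\gamma_0$. There are $c,C$ depending only on $\gamma_0$ such that, for all $s_0>0$ and $0<\epsilon\le c$, some continuous $F_1$ has the following properties.*

*(a) Its index is $\gamma_1=\gamma_0-\epsilon$ if $\gamma_0>-1/2$, and $\gamma_1=\gamma_0+\epsilon$ otherwise.*

*(b) Its function $\Delta$ satisfies $\Delta(s)\le C\epsilon\,I(s<s_0)$ for $s>0$.*

*(c) For all $n$ and $G$, the functions $y_n$ of $F_0$ and $F_1$ agree on $[0,s_0]$ and have the same right limit at $s_0$. Moreover,*
$$\mathrm{KL}(\mathbb P_{F_1,G}\,\|\,\mathbb P_{F_0,G})\le C\epsilon^2y_n(s_0+).$$

*Proof.* Write $V_0(s_0+t)=u+\sigma v_{\gamma_0}(t)$. Let $V_1=V_0$ on $(0,s_0]$, and for $t>0$ put
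$$V_1(s_0+t)=\begin{cases}u+\sigma v_{\gamma_0-\epsilon}(t),&\gamma_0>-1/2,\\ u+\sigma v_{\gamma_0}\big(t/(1+\eta)\big),&\gamma_0\le-1/2,\end{cases} \tag{B.1}$$
where $\eta=\epsilon/(|\gamma_0|-\epsilon)$. Then $F_1$ is generalized Pareto above $u$, with the index stated in (a). Lemma A.1(ii) gives (b). The statement about $y_n$ holds because $F_1=F_0$ up to $u$, and both right limits equal $n\mathbb P(Z_1>u)$.

Above $u$, the hazard rates satisfy $\lambda_1=(1+h)\lambda_0$. At the point $V_1(s_0+t)$, we have $h=\epsilon v_{-\gamma_1}(t)$ in the first case and $h=\eta$ in the second. An observation above $u$ has log-likelihood ratio $\delta\log(1+h(Z))-\int_u^Z(\lambda_1-\lambda_0)$. Since $h\ge0$, (2.1) gives
$$\mathrm{KL}=n\int_u^{\tau_{F_1}}\Big\{\log(1+h)-\frac h{1+h}\Big\}\mathbb P_{F_1,G}(Z_1\ge x)\,\lambda_1(x)\,dx\le\frac{y_n(s_0+)}2\int_0^\infty h^2e^{-t}\,dt .$$
The last integral is at most $C\epsilon^2$. In the first case this uses that $\gamma_1$ stays bounded away from $-1/2$. ∎

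*Proof of Theorem 4.1.* Put $m=\varepsilon_n^{-2}$. Taking $c$ and $c_0$ small makes $\bar s$ and $m$ as large as needed. By (2.1), $\bar s$ is characterized by
$$y_n(\bar s)\ge A(\bar s)^{-2}\ge y_n(\bar s+). \tag{B.2}$$

(i) Let $L=\sup_sA(s)/A(s+1)$, $k_-=\lfloor m/L^2\rfloor$ and $k_+=\lfloor L^2m\rfloor+1$. By (2.1) and (B.2), $k_+\le n$ and
$$\bar s-C\le s_{k_+}\le\bar s\le s_{k_-}\le\bar s+C.$$
Take $z=\lambda/\sqrt{k_-}$, which is at most $1/8$ for small $c$. Consider the event that $\Omega_{k_-}(z)$ occurs and $|\zeta_{k_\pm}-s_{k_\pm}|\le1/2$. Its complement has probability at most $2e^{-\lambda^2/8}+4e^{-k_-/12}\le6e^{-\lambda^2/8}$.

On this event, $\hat s_{k_-}\ge\bar s-1$ and $\hat s_{k_+}\le\bar s+1$. Hence $k_-A(\hat s_{k_-})^2\le1<k_+A(\hat s_{k_+})^2$. Since $kA(\hat s_k)^2$ increases with $k$, we obtain $k_-\le\hat k<k_+$. Therefore $\Omega_{\hat k}(z)$ occurs, $|\zeta_{\hat k}-\bar s|\le d_0$ for a constant $d_0\ge1$, and $\Delta(\zeta_{\hat k}-3)\le C\varepsilon_n$. Apply Theorem 3.1, and use (A.1) and Lemma A.1 to replace $\zeta_{\hat k}$ by $\bar s$.

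(ii) Apply Lemma B.1 with $s_0=\bar s$ and $\epsilon=2c_0\varepsilon_n$. For small $c_0$, part (b) gives $F_1\in\mathcal F(A)$. By (c) and (B.2), $F_1$ has the same $\bar s$, and $\mathrm{KL}\le1/8$. Pinsker's inequality bounds the total variation distance by $1/4$. Every test between the two models therefore has an error probability of at least $3/8$ under one of them.

The indices differ by $\epsilon$, which proves the first bound. If $\gamma_0>-1/2$, then (B.1) gives $a(\bar s)=\sigma$ in both models, and
$$V_0(\bar s+d)-V_1(\bar s+d)\ge\sigma\epsilon\,q_{\gamma_0-\epsilon}(d).$$
This proves the second bound. ∎

*Proof of Theorem 4.2.* By (3.2), all the events $\Omega_k(z_k)$, $k\in\mathcal K$, occur with probability at least $1-\sum_j\alpha/(2j^2)\ge1-\alpha$. Work on their intersection. Note that $z_k/\sqrt2\le z_{2k}\le z_k$. In particular, the smallest element of $\mathcal K$ has $z_k\ge1/(8\sqrt2)$.

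Fix $k\in\mathcal K$ with $b=\Delta(\zeta_k-3)\le c$, and let $C_0$ be the constant in (3.3). For small $c$ there is a largest $k^*\le k$ in $\mathcal K$ with $C_0b\le z_{k^*}$. It satisfies $z_{k^*}\le z_k+\sqrt2C_0b$.

For $k'\le k^*$ in $\mathcal K$, we have $\Delta(\zeta_{k'}-3)\le b$, so (3.3) gives $\gamma\in\mathcal C_{k'}$. Hence both $\gamma$ and $\hat\gamma^{\rm ad}$ lie in $\mathcal C_{k^*}$. It follows that
$$|\hat\gamma^{\rm ad}-\gamma|\le4z_{k^*}(8+2\Gamma)+\tfrac12|\hat\gamma^{\rm ad}-\gamma|,$$
which proves the claim. ∎

*Proof of Theorem 4.3.* (i) Let $m=\log(e+s^*)/(\varepsilon_n^*)^2\le y_n(s^*)$, and let $k$ be the power of two in $(m/2,m]$. Then $s_k\ge s^*$ and $\log k\le Cs^*$. Hence $z_k\le C\varepsilon_n^*$, and $k\in\mathcal K$ for small $c$. By Lemma A.3, with probability at least $1-\alpha$ we have $\zeta_k\ge s^*-1$, and so $\Delta(\zeta_k-3)\le C\varepsilon_n^*$. Apply Theorem 4.2.

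(ii) Write $\beta=-\rho$ and $\bar\beta=-\rho_1$. Let $s(\beta)$ be the value of $s^*$ under $F_0$, which is nonincreasing in $\beta$. We claim that $(1+2\beta)s(\beta)$ is nondecreasing, whatever $G$ is. Indeed, let $\beta'>\beta$, $s=s(\beta)$ and $t=s(1+2\beta)/(1+2\beta')$. By (2.1),
$$y_n(t)e^{-2\beta't}\ge y_n(s)e^{-2\beta s}\ge\log(e+t),$$
so $s(\beta')\ge t$.

Put $\underline s=s(\bar\beta)$, which is large when $c_0$ is small. For $\beta<\beta'\le\bar\beta$, the claim gives
$$\underline s\le s(\beta)\le(1+2\bar\beta)\underline s,\qquad \beta's(\beta')-\beta s(\beta)\ge\frac{\underline s\,(\beta'-\beta)}{1+2\bar\beta}.$$
We can thus choose $J\ge c\underline s$ values $\beta_1<\dots<\beta_J$ in $[-\rho_2,-\rho_1]$ such that $e_j=e^{-\beta_js(\beta_j)}$ satisfies $e_{j+1}\le e_j/e$.

Let $F_j$ be given by Lemma B.1, with $s_0=s(\beta_j)$ and $\epsilon=4c_0e_j$. For small $c_0$ we have $F_j\in\mathcal F_{-\beta_j}$. The analogue of (B.2) for $s^*$ shows that $\varepsilon_n^*(-\beta_j,F_j,G)=e_j$, and that
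$$\mathrm{KL}_j:=\mathrm{KL}(\mathbb P_{F_j,G}\,\|\,\mathbb P_{F_0,G})\le Cc_0^2\log(e+s(\beta_j))\le\tfrac14\log J .$$
Since $|\gamma_i-\gamma_j|=4c_0|e_i-e_j|>c_0(e_i+e_j)$ for $i\ne j$, the events $E_j=\{|\tilde\gamma-\gamma_j|\le c_0e_j\}$ are disjoint. Fano's inequality [16] states that, for disjoint events,
$$\frac1J\sum_j\mathbb P_{F_j,G}(E_j)\le\frac{J^{-1}\sum_j\mathrm{KL}_j+\log2}{\log J}.$$
The right side is at most $1/2$ once $J\ge16$. Hence $\mathbb P_{F_j,G}(E_j)\le1/2$ for some $j$. ∎

## C. Proofs of Section 5

*Proof of Theorem 5.1.* Write $y(t)=y_n(t_n+t)$ and $\psi=v_{-\gamma}$. Integrals without limits are over $(0,\infty)$. Put
$$D=\int y,\qquad Q=\int\psi^2y,\qquad f=\big(D^{-1/2},\,Q^{-1/2}\psi\big)^\top,\qquad \Sigma=\int ff^\top y.$$
From now on, replace $S_i$ by $(S_i-t_n)^+$ and $\delta_i$ by $\delta_iI(Z_i>u_n)$. For $\phi\ge0$,
$$\mathbb E\sum_i\delta_i\phi(S_i)=\mathbb E\sum_i\int_0^{S_i}\phi=\int\phi\,y. \tag{C.1}$$
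Fix $\kappa\in(\gamma^-,\mu/2)$, and note that $\psi(t)\le te^{\gamma^-t}$.

*Step 1: the information matrix.* Since $y$ is nonincreasing, $y(1)\le3\int_0^1t^2y$. Condition 2 then gives $D\asymp\int_0^1y$ and $Q\asymp\int_0^1t^2y$. It also gives, for each fixed $\beta<\mu$,
$$y(1)\le CQ,\qquad Q\le CD,\qquad \int e^{\beta t}y\le CD,\qquad \int t^2e^{\beta t}y\le CQ. \tag{C.2}$$
By (2.1), $D\le k_n$.

On $(0,1]$, the function $y$ is a positive mixture of indicators of intervals $(0,x]$ with $x\le1$. Since $\psi'\ge e^{-|\gamma|}$ there,
$$\inf_\theta\int_0^x(\psi-\theta)^2\ge e^{-2|\gamma|}\frac{x^3}{12}=c\int_0^xt^2\,dt.$$
Mixing over $x$ shows that
$$Q-\frac{(\int\psi y)^2}D=\inf_\theta\int(\psi-\theta)^2y\ge cQ.$$
The matrix $\Sigma$ has unit diagonal. Its eigenvalues therefore lie in $[c,2]$, uniformly in $G$.

Use the coordinates
$$b_1=\sqrt D\,(\sigma/a_n-1),\qquad b_2=\sqrt Q\,(g-\gamma\sigma/a_n).$$
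As $e^{-\gamma t}=1-\gamma\psi(t)$, we have $b^\top f=(\sigma/a_n-1,\,g-\gamma)\,w$. Thus $\Sigma$ is the matrix $\mathcal J_n$ in the new coordinates. Since $g-\gamma=\gamma b_1/\sqrt D+b_2/\sqrt Q$, it follows that $\mathcal I_n\asymp Q$. In particular, $Q$, $D$ and $k_n$ tend to infinity.

Put $t^*=1+\max_iS_i$. For $t\ge1$, we have $\mathbb P(\max_iS_i\ge t)\le y(t)\le CQe^{-\mu t}$. Hence
$$e^{\mu t^*}=O_P(Q),\qquad \sup_{t\le t^*}|f(t)|=O_P(Q^{\kappa/\mu-1/2})=o_P(1). \tag{C.3}$$

*Step 2: limit theorems on the hazard scale.* We claim that
$$\Sigma^{-1/2}\sum_i\Big\{\delta_if(S_i)-\int_0^{S_i}f\Big\}\xrightarrow{d}N(0,\mathrm{Id}), \tag{C.4}$$
$$\sum_i\delta_iff^\top(S_i)=\Sigma+o_P(1),\qquad \sum_i\int_0^{S_i}ff^\top=\Sigma+o_P(1). \tag{C.5}$$
The summands in (C.4) are independent martingale integrals, with mean zero and total covariance $\Sigma$. Both sums in (C.5) have mean $\Sigma$.

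Choose $\nu\in(1,2]$ with $2\nu\kappa<\mu$. Since $|f|$ is nondecreasing, (C.1) and (C.2) give
$$\mathbb E\sum_i\Big\{\delta_i|f(S_i)|^{2\nu}+\Big(\int_0^{S_i}|f|\Big)^{2\nu}+\Big(\int_0^{S_i}|f|^2\Big)^\nu\Big\}\le C\int(1+t)^{2\nu}|f|^{2\nu}y\le C(D^{1-\nu}+Q^{1-\nu}).$$
This tends to zero, so Lyapunov's theorem gives (C.4). The inequality $\mathbb E|\sum_i\xi_i|^\nu\le2\sum_i\mathbb E|\xi_i|^\nu$ for independent centered variables [26] gives (C.5).

*Step 3: comparison with the data.* For $Z_i>u_n$, define $\xi_i$ by
$$(Z_i-u_n)/a_n=v_\gamma(S_i)+e^{\gamma S_i}\xi_i.$$
Under Condition 3(a), $V'=r\circ V$, and $|(\log V')'-\gamma|\le\eta_n$ almost everywhere beyond $t_n-3$. Integration gives $|\xi_i|\le\eta_ne^{-\gamma S_i}q_{\gamma+\eta_n}(S_i)$, and Lemma A.1(ii) gives $\Delta(t_n-3)\le C\eta_n$. Under (b) we use Lemma A.1(i), whose bound extends to the right limits of $V$. For large $n$ we obtain
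$$|\xi_i|\le\eta_nS_i^2e^{\kappa S_i}\ \text{ under (a)},\qquad |\xi_i|\le C\Delta(t_n)e^{\kappa S_i}\ \text{ under (b)}.$$
In both cases,
$$\Delta(t_n-3)=o(Q^{-1/2}),\qquad a_n/a(t_n)=1+o(Q^{-1/2}). \tag{C.6}$$

By (C.3), $\max_i|\xi_i|=o_P(1)$, and under (a) also $\max_i|\xi_i|/S_i=o_P(1)$. With probability tending to one we can therefore define
$$T_i=v_\gamma^{-1}\big((Z_i-u_n)^+/a_n\big).$$
For $Z_i\le u_n$ we have $T_i=S_i=0$. Otherwise $|T_i-S_i|=|v_\gamma^{-1}(\xi_i)|\le2|\xi_i|\le1$, and under (a) also $T_i\le2S_i$. Let
$$\mathcal R=\sum_i\Big\{\delta_i|f(T_i)-f(S_i)|+\Big|\int_{S_i}^{T_i}|f|\Big|\Big\}.$$
Under (a),
$$\mathcal R\le C\eta_n\sum_i\big\{Q^{-1/2}(\delta_iS_i^2+S_i^3)e^{2\kappa S_i}+D^{-1/2}S_i^2e^{\kappa S_i}\big\}.$$
By (C.1) and (C.2), $\mathbb E\sum_i(\delta_iS_i^2+S_i^3)e^{2\kappa S_i}\le CQ$. By the Cauchy–Schwarz inequality,
$$\mathbb E\sum_iS_i^2e^{\kappa S_i}=\int(2t+\kappa t^2)e^{\kappa t}y\le C\sqrt{DQ}.$$
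Hence $\mathcal R=O_P(\eta_n\sqrt Q)$. Under (b),
$$\mathcal R\le C\Delta(t_n)Q^{-1/2}\sum_iI(Z_i>u_n)e^{2\kappa S_i}=O_P\big(\Delta(t_n)k_n/\sqrt Q\big).$$
Thus $\mathcal R=o_P(1)$ in both cases.

Replacing $S_i$ by $T_i$ changes the sum in (C.4) by at most $\mathcal R$. It changes the sums in (C.5) by at most $2\mathcal R\sup_{t\le t^*}|f(t)|$. So (C.4) and (C.5) also hold with $T_i$ in place of $S_i$.

*Step 4: the local solution.* The substitution $x=a_nv_\gamma(t)$ gives $\sigma+gx=a_ne^{\gamma t}(1+b^\top f(t))$. Up to a term free of $b$, the function $-\ell_n$ therefore equals
$$L(b)=\sum_i\Big\{\delta_i\log\big(1+b^\top f(T_i)\big)+\int_0^{T_i}\frac{dt}{1+b^\top f(t)}\Big\}.$$
Its gradient at zero is the sum in (C.4), with $T_i$ in place of $S_i$. Its Hessian is
$$\nabla^2L(b)=\sum_i\Big\{2\int_0^{T_i}\frac{ff^\top}{(1+b^\top f)^3}-\delta_i\frac{ff^\top}{(1+b^\top f)^2}(T_i)\Big\}.$$
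Fix $\kappa/\mu<\nu_1<\nu_2<1/2$, and let
$$\mathcal B=\{|\sigma/a_n-1|\le Q^{-\nu_1},\ |g-\gamma|\le Q^{-\nu_1}\}.$$
By (C.3), $|b^\top f(t)|\le CQ^{-\nu_1}e^{\kappa t^*}=o_P(1)$, uniformly over $\mathcal B$ and $t\le t^*$. Hence (C.5) gives
$$\sup_{\mathcal B}|\nabla^2L-\Sigma|=o_P(1). \tag{C.7}$$

In the coordinates $b$, the convex set $\mathcal B$ contains a ball about zero whose radius tends to infinity. Also, $\nabla L(0)=O_P(1)$. With probability tending to one, $L$ is thus strictly convex on $\mathcal B$ and has exactly one stationary point there. This point satisfies
$$\hat b=-\Sigma^{-1}\nabla L(0)+o_P(1),\qquad \Sigma^{1/2}\hat b\xrightarrow{d}N(0,\mathrm{Id}). \tag{C.8}$$

*Step 5: Definition 3 selects this solution.* We have $K_n/k_n\xrightarrow{P}1$ and $\zeta_{K_n}\ge t_n$, and the events $\Omega_k(z)$ increase with $k$. Theorem 3.1 and (C.6) therefore give
$$\hat\gamma_{K_n}-\gamma=O_P(Q^{-1/2}),\qquad \widehat\Lambda(u_n)-t_n=O_P(Q^{-1/2}). \tag{C.9}$$
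The solution in Step 4 also has $g-\gamma=O_P(Q^{-1/2})$. It remains to show that every stationary point with $|g-\gamma|\le Q^{-\nu_2}$ lies in $\mathcal B$.

At a stationary point, the function
$$\Phi(\sigma,g)=\sigma\partial_\sigma\ell_n+g\partial_g\ell_n=\sum_i\Big\{\int_0^{(Z_i-u_n)^+}\frac{dx}{\sigma+gx}-\delta_i\Big\}$$
vanishes. For fixed $g$, it is strictly decreasing in $\sigma$. On $\mathcal B$,
$$\Phi=\sum_i(T_i-\delta_i)-\Big(\frac\sigma{a_n}-1\Big)\sum_i\int_0^{T_i}\frac{e^{-\gamma t}\,dt}{1+b^\top f}-(g-\gamma)\sum_i\int_0^{T_i}\frac{\psi\,dt}{1+b^\top f}.$$
By (C.4), the first sum is $O_P(\sqrt D)$. By (C.5), uniformly on $\mathcal B$, the third sum is $O_P(D)$. Likewise the second is $\int e^{-\gamma t}y+o_P(D)$, where $\int e^{-\gamma t}y\ge cD$.

Now $\sqrt D+DQ^{-\nu_2}=o(DQ^{-\nu_1})$. So, with probability tending to one, $\Phi$ has opposite signs at $\sigma/a_n=1\pm Q^{-\nu_1}$, for all $|g-\gamma|\le Q^{-\nu_2}$. Its only zero in $\sigma$ then lies in $\mathcal B$, as required.

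*Step 6: conclusion.* The first two limits follow from (C.8). By (C.7), the observed information estimates the asymptotic variance of every linear combination of the parameters with relative error $o_P(1)$, uniformly. This proves the statement about $\mathrm{se}(\hat g)$.

By (C.6), (C.8) and (C.9), Lemma A.4 applies with $t=t_n$, $\epsilon_n=Q^{-1/2}$ and $\hat d=\omega_n-\widehat\Lambda(u_n)$. It gives
$$\frac{\widehat V^{\rm ML}(\omega_n)-V(\omega_n)}{\hat\sigma\,q_{\hat g}(\hat d)}=\frac{\gamma^+\hat b_1}{\sqrt D}+\frac{\hat b_2}{\sqrt Q}+o_P(Q^{-1/2}).$$
The linear term has asymptotic variance $(\gamma^-,1)\mathcal J_n^{-1}(\gamma^-,1)^\top$, which is of exact order $1/Q$ by Step 1. By Lemma A.4, the gradient of the estimator in $(\sigma/a_n,g)$, divided by $\hat\sigma q_{\hat g}(\hat d)$, tends to $(\gamma^-,1)$ in probability. Since $|\mathcal J_n^{-1}|\le C/Q$, the standard error has relative error $o_P(1)$. The last limit follows. ∎

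*Proof of Theorem 5.2.* Here $T_i=S_i$, and with probability tending to one the log-likelihood ratio of the full sample is $L(0)-L(b)$. By (C.7), it equals
$$-b^\top\nabla L(0)-\tfrac12b^\top\Sigma b+o_P(1),$$
uniformly for bounded $b$. By the definition of $\mathcal I_n$, there are orthogonal matrices $O_n$ such that $h=O_n\Sigma^{1/2}b$ has first coordinate $\sqrt{\mathcal I_n}(g-\gamma)$. In these coordinates, $\Theta_{n,m}=\{|h|\le m\}$.

By (C.4), the experiments indexed by $h$ are locally asymptotically normal with identity information. The Hájek–Le Cam theorem [25, Theorem 3.11.5] bounds the local minimax risk for $h_1$ from below by the Gaussian risk $\mathbb E\,l(|W_1|)$.

By (C.8) and Le Cam's third lemma, $\sqrt{\mathcal I_n}(\hat g-g)\xrightarrow{d}N(0,1)$ along every convergent sequence of values of $h$. This gives equality for $\hat g$. ∎

*Proof of Corollary 5.4.* The function $x\mapsto n/y_n(\log x)$ is the generalized inverse of $1/(1-F\circ U_H)$. It is therefore regularly varying with index $1/p$. Since $y_n(t_n)=k_n$ and $t_n\to\infty$, we obtain $y_n(t_n+t)/k_n\to e^{-t/p}$.

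Potter's bounds give Condition 2 for any $\mu\in(2\gamma^-,1/p)$. With dominated convergence, they also give $\mathcal J_n/k_n\to\mathcal J=\int ww^\top e^{-t/p}\,dt$. Direct integration yields
$$\mathcal J_{11}=\frac p{1+2p\gamma},\qquad \det\mathcal J=\frac{p^4}{(1+p\gamma)^2(1+2p\gamma)}.$$
Hence $\mathcal I_n/k_n\to p^3/(1+p\gamma)^2$. Condition 3(b) holds, and Theorem 5.1 applies. ∎
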